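\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pointwise divergence for Riesz bases of dilated functions]{Pointwise divergence for Riesz bases of dilated functions through Dirichlet series}
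\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet series associated with $\varphi\in L^2(0,1)$ determines when the dilations $\{\varphi(nx)\}_n$ form a Riesz basis or an orthonormal sequence. We show that Carleson's theorem does not extend to these systems, and that the exponent $2$ in the Menshov--Rademacher factor $\log^2 n$ is optimal for them, in their natural order. More precisely, a weight $w(n)=o((\log n/\log\log n)^2)$ fails to be a Weyl multiplier for a generic system of either kind. The Menshov--Rademacher bound is exact for the $L^2$ maximal inequality and for the subsystems $\{\varphi(2^kx)\}_k$. We also prove that Carleson's theorem can hold for a given $\varphi$ only if the partial sums of its Dirichlet series are uniformly bounded.
\end{abstract}

\maketitle

\section{Introduction}

A function $\varphi\in L^2(0,1)$, extended to an odd function of period $2$, generates the system of dilations $\varphi(x),\varphi(2x),\varphi(3x),\dots$ The geometry of this system is governed by the Dirichlet series $S\varphi$ built from the sine coefficients of $\varphi$. Wintner \cite{Win} proved that
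\begin{equation}\label{series}
\sum_{n=1}^\infty c_n\varphi(nx)
\end{equation}
converges in $L^2$ for all $c\in\ell^2$ if and only if $S\varphi$ is bounded on the right half-plane. Hedenmalm, Lindqvist and Seip \cite{HLS} found the generators of Riesz bases. Antezana, Carando and Scotti \cite{ACS} treated the two frame bounds separately and described the generators of Riesz sequences and of orthonormal sequences.

Much less is known about the almost everywhere convergence of \eqref{series}, a classical problem surveyed in \cite{BW}. For $\varphi(x)=\sin\pi x$, Carleson's theorem \cite{Car} says that $c\in\ell^2$ is enough, and Gaposhkin \cite{Gap} extended this to absolutely convergent Fourier series. Nikishin \cite{Nik} showed that it fails for some continuous functions, and Berkes \cite{Ber} that it fails in the class $\operatorname{Lip}1/2$. Sharp or nearly sharp extra conditions on $c$ were found in \cite{ABS,ABSW,LR} for functions of bounded variation and for related classes. In those classes Wintner's condition can fail, so that mean convergence already requires more than $c\in\ell^2$.

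Under Wintner's condition, the Menshov--Rademacher theorem gives almost everywhere convergence when $\sum|c_n|^2\log^2n<\infty$. As far as we know, it has not been decided whether any such factor is needed, and in particular whether Carleson's theorem extends to Riesz bases of dilations. One might expect that it does. The Bohr transform carries \eqref{series} to a series on the infinite polytorus which converges almost everywhere, by the theorem of Hedenmalm and Saksman \cite{HS}.

In this work we show that essentially the whole Menshov--Rademacher factor is needed. Our main result, Theorem~\ref{main}, says that for every increasing weight
\[
w(n)=o\bigl((\log n/\log\log n)^2\bigr)
\]
and for a generic Riesz basis of dilations, some series \eqref{series} with $\sum|c_n|^2w(n)<\infty$ diverges almost everywhere. The terms are not rearranged, and the Riesz bounds can be as close to $1$ as we wish. The same holds for a generic orthonormal sequence of dilations. Hence $2$ is the optimal exponent of $\log n$ for both classes. We do not settle the remaining factor $(\log\log n)^2$.

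In two related problems we obtain the exact answer. Theorem~\ref{lacunary} shows that $\log^2k$ is the optimal factor for the subsystems $\{\varphi(2^kx)\}_k$ of such systems. In Section~\ref{Sprimes} we show that the maximal function of any rearranged trigonometric polynomial is dominated, in norm, by that of a naturally ordered sum $\sum_p c_p\varphi(px)$ over the primes. Together with a theorem of Karagulyan \cite{Kar}, this gives the exact order $\log N$ for the constant in the $L^2$ maximal inequality. Finally, in Section~\ref{Snecessary} we obtain a necessary condition for a given $\varphi$ to satisfy Carleson's theorem. It is strictly stronger than Wintner's condition, and it leads to an explicit example.

Notation and known results are collected in Section~\ref{Sprelim}. Our main tool is proved in Section~\ref{Stransfer}: it turns a lower bound for an $L^1$ norm on the polytorus into a lower bound for the maximal function of an orthonormal system of dilations.

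\section{Preliminaries}\label{Sprelim}

Functions are complex valued. Unless they live on the polytorus, their norms and the measures $|E|$ of their level sets are taken on $(0,1)$. Let $e_n(x)=\sqrt2\sin(\pi nx)$. For $\varphi=\sum a_ne_n\in L^2(0,1)$ we write $\varphi_n(x)=\varphi(nx)$ and $S\varphi(s)=\sum a_nn^{-s}$.

\subsection{Generators and the polytorus}

Let $\Xi$ be the compact group of homomorphisms $\gamma$ from the positive rationals $\Q_+$ to the unit circle $\T$, with Haar probability measure $d\gamma$. The values $\gamma(p)$ at the primes are independent and uniformly distributed, so $\Xi$ is the polytorus $\T^\infty$. The functions $\gamma\mapsto\gamma(r)$, $r\in\Q_+$, form an orthonormal basis of $L^2(\Xi)$. Those with $r\in\N$ span $H^2$, and we put $H^\infty=H^2\cap L^\infty(\Xi)$. A function $F\in H^\infty$ is \textbf{inner} if $|F|=1$ almost everywhere. The Bohr transform
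\[
\varphi\longmapsto F_\varphi(\gamma)=\sum_n a_n\gamma(n)
\]
is a unitary map from $L^2(0,1)$ onto $H^2$, and $F_{\varphi_n}=\gamma(n)F_\varphi$.

\begin{theorem}[\cite{Win,HLS,ACS}]\label{known}
Let $\varphi\in L^2(0,1)$.
\begin{itemize}
\item The system $\{\varphi_n\}_n$ is a Bessel sequence if and only if $F_\varphi\in H^\infty$, that is, if and only if $S\varphi$ defines a bounded holomorphic function on $\re s>0$. In this case $\|\sum c_n\varphi_n\|_2\le\|F_\varphi\|_\infty\|c\|_2$.
\item It is a Riesz basis if and only if $F_\varphi$ is invertible in $H^\infty$.
\item It is an orthonormal sequence if and only if $F_\varphi$ is inner.
\end{itemize}
\end{theorem}

We denote the three classes of generators by $\cX$, $\cR$ and $\cO$, respectively. With the norm $\|F_\varphi\|_\infty$, which dominates $\|\varphi\|_2$, the class $\cX$ is a Banach space and $\cR$ is an open subset of it. The class $\cO$ is closed in $L^2(0,1)$, and we give it the $L^2$ metric. A property is \textbf{generic} in one of these spaces if it holds on a dense $G_\delta$ set.

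We shall use Khintchine's inequality in the form
\begin{equation}\label{khin}
\int_\Xi\Big|\sum_j d_j\gamma(q_j)\Big|\,d\gamma\ge\frac1{\sqrt2}\Big(\sum_j|d_j|^2\Big)^{1/2},
\end{equation}
where the $q_j$ are distinct primes.

\subsection{Weyl multipliers and maximal functions}

\begin{definition}
A positive nondecreasing sequence $w$ is a \textbf{Weyl multiplier} for a system $\{f_n\}_n$ if $\sum c_nf_n$ converges almost everywhere whenever $\sum|c_n|^2w(n)<\infty$.
\end{definition}

For a finitely supported sequence $c$, let
\[
M_\varphi c(x)=\max_N\Big|\sum_{n\le N}c_n\varphi(nx)\Big|.
\]
This function is even and $2$-periodic. If we move each $c_n$ to the position $mn$, it is replaced by $M_\varphi c(mx)$, which has the same distribution.

The proof of the Menshov--Rademacher theorem \cite{KS} uses only the Bessel bound. Hence $\log^2(n+1)$ is a Weyl multiplier for every Bessel sequence. Moreover, if $\varphi\in\cX$ and $c$ has $K\ge2$ nonzero terms, then
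\begin{equation}\label{MR}
\|M_\varphi c\|_2\le(\lceil\log_2K\rceil+1)\|F_\varphi\|_\infty\|c\|_2\le 5\log K\,\|F_\varphi\|_\infty\|c\|_2 .
\end{equation}

Suppose that the functions $f_j$ are even, bounded in $L^2(0,1)$, and have periods $2/m_j$ for integers $m_j\to\infty$. Their cosine expansions show that
\begin{equation}\label{mixing}
f_j-\int_0^1f_j\longrightarrow0\quad\text{weakly in }L^2(0,1).
\end{equation}
This allows us to glue finite sums into a divergent series. In the next lemma the weight may take the value $\infty$, with the convention $0\cdot\infty=0$.

\begin{lemma}\label{glue}
Let $\varphi\in L^2(0,1)$, $w:\N\to(0,\infty]$ and $\delta>0$. Suppose that for every $k\in\N$ there is a finitely supported sequence $c$ such that
\begin{equation}\label{block}
\gcd(\supp c)\ge k,\qquad \sum_n|c_n|^2w(n)<\frac1k,\qquad |\{M_\varphi c>k\}|>\delta.
\end{equation}
Then there is a sequence $c$ with $\sum|c_n|^2w(n)<\infty$ for which the partial sums of \eqref{series} are unbounded almost everywhere.
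\end{lemma}

\begin{proof}
Choose successively integers $k_j\ge2^j$ and sequences $c^j$ satisfying \eqref{block} with $k=k_j$, taking $k_{j+1}>\max\supp c^j$. The supports follow one another, and $c=\sum_jc^j$ satisfies $\sum|c_n|^2w(n)<\infty$.

Let $E_j=\{M_\varphi c^j>k_j\}$. By \eqref{mixing}, $\liminf_j|E\cap E_j|\ge\delta|E|$ for every measurable $E\subset(0,1)$. Taking for $E$ the complement of $\bigcup_{j\ge j_0}E_j$, we see that this complement is null for every $j_0$. So almost every $x$ belongs to infinitely many $E_j$. At a point of $E_j$, two partial sums of \eqref{series} differ by more than $k_j$.
\end{proof}

\section{From the polytorus to maximal functions}\label{Stransfer}

We shall bound $M_\varphi c$ from below by testing different partial sums against different dilates of one function $D$. These dilates should have little overlap, like the levels of a Rokhlin tower, while $F_D$ should behave like a sum of independent variables. The first lemma provides both properties.

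\begin{lemma}\label{test}
Let $G\subset\N$ be finite and nonempty, let $\mathcal P$ be a finite set of primes and let $\eta>0$. There is a real sine polynomial $D=\sum_jd_je_{r_j}$ with $\sum d_j^2=1$ and the following properties.
\begin{itemize}
\item[$i)$] For each $j$ there is a prime $q_j\notin\mathcal P$ which divides $r_j$ exactly once and divides no other $r_{j'}$.
\item[$ii)$] $\max r_j<(1+\eta)\min r_j$.
\item[$iii)$] For every $\lambda\in\C^G$, the function $u_\lambda(x)=\sum_{g\in G}|\lambda_g||D(gx)|$ satisfies $\|u_\lambda\|_2\le3\|\lambda\|_2$. If all the $|\lambda_g|$ are equal, then also $\|u_\lambda\|_4\le3\|\lambda\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau(x)$ be the distance from $x$ to $2\mathbb Z$. Take integers $k_g$, not all zero, and put $h(x)=\sum_gk_ge^{\tau(gx)}$. We can divide $(0,1)$ into finitely many intervals, on each of which $h(x)=\sum_gk_gb_ge^{\pm gx}$ with $b_g>0$. This expression is analytic and nonconstant. Therefore the distribution of $h$ is absolutely continuous, and $\int_0^1e^{2\pi iRh(x)}\,dx\to0$ as $R\to\infty$. By Weyl's criterion, the distribution of the vector $(Re^{\tau(gx)})_{g\in G}$ modulo $1$ tends to the uniform one.

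Let $\beta=1/\#G$. Put $\Delta_R(x)=\beta^{-1/2}$ if the fractional part of $Re^{\tau(x)}$ is less than $\beta$, and $\Delta_R(x)=0$ otherwise. The joint distribution of the functions $\Delta_R(gx)$ tends to that of $\beta^{-1/2}\xi_g$, where the $\xi_g$ are independent Bernoulli variables of mean $\beta$. In particular $\|\Delta_R\|_2\to1$. We have
\[
\mathbb E\Big(\beta^{-1/2}\sum_g|\lambda_g|\xi_g\Big)^2\le\|\lambda\|_2^2+\beta\|\lambda\|_1^2\le2\|\lambda\|_2^2 .
\]
If all the $|\lambda_g|$ are equal, the variable in parentheses is $\|\lambda\|_2\sum\xi_g$. Since the factorial moments of $\sum\xi_g$ are at most $1$, its fourth moment is at most $15$.

Now $\sqrt2\cdot\sqrt2<3$ and $\sqrt2\cdot15^{1/4}<3$. Fix a large $R$, approximate $\Delta_R$ in $L^4$ by a real cosine polynomial, and normalize. We obtain
\[
\Delta(x)=\sum_{|j|\le J}d_je^{i\pi jx},\qquad d_{-j}=d_j\in\R,\qquad\sum d_j^2=1,
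\]
such that $iii)$ holds with $\sqrt2\,\Delta$ in place of $D$. For an integer $Y>J$, set
\[
D(x)=\sqrt2\sin(\pi Yx)\Delta(x)=\sum_{|j|\le J}d_je_{Y+j}(x).
\]
Then $|D|\le\sqrt2|\Delta|$, so $iii)$ holds. Choose distinct primes $q_j>2J$ outside $\mathcal P$. By the Chinese remainder theorem there are arbitrarily large $Y$ with $Y+j\equiv q_j\pmod{q_j^2}$ for all $|j|\le J$. Such a $Y$ gives $i)$ and $ii)$, with $r_j=Y+j$.
\end{proof}

The second lemma produces the generator. It rests on the usual formula for rational inner functions \cite[Chapter 5]{RudP}.

\begin{lemma}\label{inner}
For every $W\in L^1(\Xi)$ there are $m\in\N$ and an inner function $F$ with $\int F\,d\gamma=0$ such that
\[
\Big|\int_\Xi F\,\overline{\gamma(m)W}\,d\gamma\Big|\ge\frac14\|W\|_1 .
\]
\end{lemma}

\begin{proof}
We may assume that $W\neq0$. Take a trigonometric polynomial $P$ on $\Xi$ with $|P|\le1/2$ and $|\int P\overline W|>\|W\|_1/3$. Choose $m_0\in\N$ such that $\gamma(m_0)P$ and $\gamma(m_0)\overline P$ belong to $H^\infty$. For a prime $q$, let $m=m_0q$ and
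\[
F=\gamma(m)\,\frac{P+\gamma(m)}{1+\gamma(m)\overline P}.
\]
Then $|F|=1$. Expanding the denominator in a geometric series, we see that $F\in H^\infty$ and that all its frequencies are multiples of $q$, so its mean is zero. Moreover,
\[
F\,\overline{\gamma(m)}=P+(1-|P|^2)\sum_{r\ge1}\gamma(m^r)(-\overline P)^{r-1}.
\]
The integral of the $r$-th term against $\overline W$ is at most $2^{1-r}\|W\|_1$ in modulus. It tends to $0$ as $q\to\infty$, by the Riemann--Lebesgue lemma. So any large $q$ will do.
\end{proof}

We can now state the transference principle. Its key feature is that $c$ is left unchanged: all the large integers of the construction go into the frequencies of $\varphi$, which a Weyl multiplier does not see.

\begin{theorem}\label{transfer}
Let $c$ be finitely supported, let $G\subset\Q_+$ be finite and nonempty, and for $g\in G$ let $\lambda_g\in\C$ and $N_g\ge1$. Define
\begin{equation}\label{V}
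V(\gamma)=\sum_{g\in G}\lambda_g\gamma(g)\,\overline{\sum_{n\le N_g}c_n\gamma(n)} .
\end{equation}
For every inner function $\Theta$ there is an inner function $F$ of mean zero such that the generator $\varphi\in\cO$ given by $F_\varphi=\Theta F$ satisfies
\[
\|V\|_1\le17\,\|\lambda\|_2\|M_\varphi c\|_2 .
\]
If all the $|\lambda_g|$ are equal, we also have $\|V\|_1\le17\,\|\lambda\|_2\|M_\varphi c\|_{4/3}$.
\end{theorem}

\begin{proof}
Multiplying all the elements of $G$ by a common integer does not change $|V|$, so we may suppose that $G\subset\N$. Let $\mathcal P$ be the set of primes on which $V$ depends, and take $D$ from Lemma~\ref{test}. If we fix all the variables except the $\gamma(q_j)$, then $V$ is constant and $F_D=\sum d_j\epsilon_j\gamma(q_j)$ with $|\epsilon_j|=1$. By \eqref{khin},
\[
\|F_DV\|_1\ge\|V\|_1/\sqrt2 .
\]
Apply Lemma~\ref{inner} to $W=\overline\Theta F_DV$, and let $F_\varphi=\Theta F$. Since the Bohr transform is unitary,
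\[
\sum_{g\in G}\overline{\lambda_g}\int_0^1\Big(\sum_{n\le N_g}c_n\varphi(nx)\Big)D(mgx)\,dx
=\int_\Xi F_\varphi\,\overline{\gamma(m)F_DV}\,d\gamma
=\int_\Xi F\,\overline{\gamma(m)W}\,d\gamma .
\]
Consequently,
\[
\frac{\|V\|_1}{4\sqrt2}\le\int_0^1M_\varphi c(x)\,u_\lambda(mx)\,dx .
\]
The function $u_\lambda(mx)$ has the same distribution as $u_\lambda$. Both estimates now follow from H\"older's inequality and Lemma~\ref{test}$\,iii)$, since $12\sqrt2<17$.
\end{proof}

\section{Weyl multipliers}\label{Sweyl}

\subsection{Conjugate functions and entropy}

For a finite nonempty set $A\subset\N$, let $c^A$ be its indicator divided by $\sqrt{\#A}$. We apply Theorem~\ref{transfer} with $G=A$, $\lambda=c=c^A$ and $N_g=g$. The function \eqref{V} then becomes one half of a nonnegative kernel, in the following sense:
\[
V_A=\frac1{\#A}\sum_{\substack{n,g\in A\\ n\le g}}\gamma(g/n),\qquad
R_A=\re(2V_A-1)=\frac1{\#A}\Big|\sum_{n\in A}\gamma(n)\Big|^2 .
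\]

The next lemma is M. Riesz's converse to Zygmund's $L\log L$ theorem \cite[Chapter VII]{Zyg}, in the setting of groups with ordered duals \cite[Chapter 8]{RudG}. We claim no novelty for it. An estimate of the same kind as its consequence in Example~\ref{divisors} is the lower bound of Andersson \cite{And} for the partial sum operator on the Hardy space $\mathcal H^1$ of Dirichlet series, which matches the upper bound $\log N/\log\log N$ of \cite{BBSS}.

\begin{lemma}\label{entropy}
We have $\displaystyle\int_\Xi R_A\log R_A\,d\gamma\le\pi\|V_A\|_1$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $\Phi=2V_A-1+\varepsilon$. Its mean is $1+\varepsilon$, its frequencies are rationals $r\ge1$, and $\re\Phi=R_A+\varepsilon$. On the algebra of trigonometric polynomials with frequencies $r\ge1$, the mean is multiplicative. The values of $\Phi$ lie in a closed disc inside the open right half-plane, where $z\log z$ is a uniform limit of polynomials. Hence
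\[
\int_\Xi\Phi\log\Phi\,d\gamma=(1+\varepsilon)\log(1+\varepsilon).
\]
Take real parts, and use $|\Phi|\ge R_A+\varepsilon$, $|\arg\Phi|\le\pi/2$ and $|\im\Phi|\le2|V_A|$. We get
\[
\int_\Xi(R_A+\varepsilon)\log(R_A+\varepsilon)\,d\gamma\le(1+\varepsilon)\log(1+\varepsilon)+\pi\|V_A\|_1 .
\]
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{definition}
A finite set $A\subset\N$ is \textbf{concentrated} if $\#A\ge2$ and
\[
\int_\Xi R_A\log R_A\,d\gamma\ge\tfrac13\log\#A .
\]
\end{definition}

Since $R_{mA}=R_A$, an integer multiple of a concentrated set is concentrated.

\begin{example}\label{divisors}
Let $A$ be the set of divisors of a product $P$ of $d\ge1$ distinct primes. Then $\#A=2^d$, and $R_A$ is the Riesz product $\prod_{p\mid P}(1+\re\gamma(p))$. By independence,
\[
\int_\Xi R_A\log R_A\,d\gamma=d\int_0^{2\pi}(1+\cos t)\log(1+\cos t)\,\frac{dt}{2\pi}=(1-\log2)\,d .
\]
As $1-\log2>\frac13\log2$, the set $A$ is concentrated.
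\end{example}

\begin{example}\label{powers}
Let $A$ consist of $K$ consecutive powers of $2$. Then $R_A$ is the Fej\'er kernel in the variable $\gamma(2)$, and it is at least $4K/\pi^2$ on an arc of normalized length $1/K$. Since $t\log t\ge-1/e$, for $K\ge3$ we have
\[
\int_\Xi R_A\log R_A\,d\gamma\ge\frac4{\pi^2}\log\frac{4K}{\pi^2}-\frac1e .
\]
So $A$ is concentrated when $K$ is large.
\end{example}

For a concentrated set the upper bound \eqref{MR} is attained, up to a constant, on a set of fixed measure.

\begin{proposition}\label{finite}
There are absolute constants $\kappa,\delta_0>0$ with the following property. If $A$ is concentrated and $\Theta$ is inner, then there is an inner function $F$ of mean zero such that the generator $\psi$ with $F_\psi=\Theta F$ satisfies
\[
|\{M_\psi c^A>\kappa\log\#A\}|\ge\delta_0 .
\]
\end{proposition}

\begin{proof}
Write $L=\log\#A$. By Lemma~\ref{entropy}, $\|V_A\|_1\ge L/10$. Theorem~\ref{transfer} gives $F$ with $\|M_\psi c^A\|_{4/3}\ge L/170$, while $\|M_\psi c^A\|_2\le5L$ by \eqref{MR}. For $E=\{M_\psi c^A>L/340\}$, H\"older's inequality yields
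\[
\frac L{170}\le\frac L{340}+5L\,|E|^{1/4}.
\]
So we may take $\kappa=1/340$ and $\delta_0=1700^{-4}$.
\end{proof}

\subsection{Main results}

We first show that the behavior in Proposition~\ref{finite} occurs near any generator. The constant $\kappa$ may decrease, but the measure of the set must stay bounded below.

\begin{lemma}\label{dense}
Let $\cY$ be $\cX$ or $\cO$, and let $U\subset\cY$ be open and nonempty. There is $\varepsilon>0$ such that, for every concentrated set $A$, some $\varphi\in U$ satisfies
\[
|\{M_\varphi c^A>\varepsilon\log\#A\}|\ge\delta_0/4 .
\]
\end{lemma}

\begin{proof}
Fix $\varphi^0\in U$, and write $L=\log\#A$ and $c=c^A$.

Suppose first that $\cY=\cX$. Choose $t>0$ such that the closed ball with center $\varphi^0$ and radius $t$ lies in $U$. Take $\psi$ from Proposition~\ref{finite} with $\Theta=1$. The generators $\varphi^\pm=\varphi^0\pm t\psi$ belong to $U$, and
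\[
M_{\varphi^+}c+M_{\varphi^-}c\ge2t\,M_\psi c .
\]
Thus one of the two functions on the left exceeds $t\kappa L$ on a set of measure at least $\delta_0/2$.

Suppose now that $\cY=\cO$. Choose $0<a<1$ such that every element of $\cO$ within distance $\sqrt{2-2a}$ of $\varphi^0$ lies in $U$. Take $F$ from Proposition~\ref{finite} with $\Theta=F_{\varphi^0}$. For $\zeta\in\T$ define $\varphi^\zeta\in\cO$ by
\[
F_{\varphi^\zeta}=\Theta\,\frac{a+\zeta F}{1+a\zeta F}=\sum_{r\ge0}\beta_r\zeta^r\,\Theta F^r,
\]
where $\beta_0=a$ and $\beta_r=(1-a^2)(-a)^{r-1}$ for $r\ge1$. Since $F$ has mean zero, $\langle\varphi^\zeta,\varphi^0\rangle=a$, and so $\varphi^\zeta\in U$.

Let $\psi^r\in\cO$ be the generator with Bohr transform $\Theta F^r$, and put $\mu=\sum_r|\beta_r|M_{\psi^r}c$. As $\sum|\beta_r|\le3$, inequality \eqref{MR} gives $\|\mu\|_2\le15L$. Hence there are an absolute constant $K$ and a set $E$ with $|E|\ge\delta_0/2$ on which
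\[
\mu\le KL\qquad\text{and}\qquad M_{\psi^1}c>\kappa L .
\]
For $x\in E$ choose $N$ at which $M_{\psi^1}c(x)$ is attained. The function
\[
f(\zeta)=\sum_{r\ge0}\beta_r\zeta^r\sum_{n\le N}c_n\psi^r(nx)
\]
belongs to the disc algebra, and satisfies $|f|\le KL$ and $|f'(0)|>(1-a^2)\kappa L$.

Fix $\varepsilon\in(0,K)$, depending only on $a$, with $2K(\varepsilon/K)^{1/6}<(1-a^2)\kappa$. Suppose that $|f|\le\varepsilon L$ on a subset of $\T$ of normalized measure at least $1/2$. The harmonic measure of this subset is at least $1/6$ at each point of the circle $|\zeta|=1/2$. By the two constants theorem, $|f|\le KL(\varepsilon/K)^{1/6}$ on that circle, and Cauchy's estimate contradicts the lower bound for $|f'(0)|$.

Therefore $|f|>\varepsilon L$ on at least half of $\T$. Since $M_{\varphi^\zeta}c(x)\ge|f(\zeta)|$ for almost every $(x,\zeta)\in E\times\T$, Fubini's theorem provides a $\zeta$ for which $\varphi^\zeta$ has the required property.
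\end{proof}

\begin{proposition}\label{baire}
Let $w:\N\to(0,\infty]$. Suppose that there are concentrated sets $A_j$ with
\[
\gcd A_j\to\infty\qquad\text{and}\qquad\frac{\max_{n\in A_j}w(n)}{\log^2\#A_j}\to0 .
\]
Then the conclusion of Lemma~\ref{glue} holds for a generic $\varphi$ in each of the spaces $\cX$, $\cR$ and $\cO$.
\end{proposition}

\begin{proof}
Since $\cR$ is open in $\cX$, it is enough to consider $\cY=\cX$ and $\cY=\cO$. Let $U_k$ be the set of those $\varphi\in\cY$ for which some finitely supported $c$ satisfies \eqref{block} with $\delta=\delta_0/5$. This set is open, because $\|M_\varphi c-M_\psi c\|_2\le\|c\|_1\|\varphi-\psi\|_2$.

To see that $U_k$ is dense, take a nonempty open set $U$ and the number $\varepsilon$ from Lemma~\ref{dense}. For large $j$, the sequence
\[
c=\frac{k}{\varepsilon\log\#A_j}\,c^{A_j}
\]
satisfies the first two conditions in \eqref{block}. By Lemma~\ref{dense}, it satisfies the third for some $\varphi\in U$. Baire's theorem shows that $\bigcap_kU_k$ is a dense $G_\delta$ set, and Lemma~\ref{glue} applies to each of its elements.
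\end{proof}

Our main theorem follows by using the divisors of a primorial.

\begin{theorem}\label{main}
Let $w$ be positive and nondecreasing, with
\begin{equation}\label{small}
\liminf_{n\to\infty}w(n)\Big(\frac{\log\log n}{\log n}\Big)^2=0 .
\end{equation}
For a generic generator $\varphi$ of a Riesz basis, and for a generic generator $\varphi$ of an orthonormal sequence, there is a sequence $c$ such that
\[
\sum_n|c_n|^2w(n)<\infty\qquad\text{and}\qquad\sup_N\Big|\sum_{n\le N}c_n\varphi(nx)\Big|=\infty\quad\text{almost everywhere.}
\]
\end{theorem}

\begin{proof}
Let $P_d$ be the product of the first $d$ primes. Given a large integer $X$, let $d$ be maximal with $P_d^2\le X$. By Chebyshev's estimates $\log P_{d+1}=O(d\log d)$, and so $d\ge C^{-1}\log X/\log\log X$ for an absolute constant $C$. The set
\[
A=\{nP_d:\ n\mid P_d\}
\]
is concentrated by Example~\ref{divisors}. It is contained in $[1,X]$, and it satisfies $\gcd A=P_d$ and $\#A=2^d$. Letting $X\to\infty$ along a sequence that realizes \eqref{small}, we obtain the hypothesis of Proposition~\ref{baire}.
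\end{proof}

\begin{corollary}
For a generic $\varphi$ in $\cR$, and for a generic $\varphi$ in $\cO$, the sequence $\log^\theta(n+1)$, $\theta\ge0$, is a Weyl multiplier for $\{\varphi_n\}_n$ if and only if $\theta\ge2$. In particular, for every $\varepsilon\in(0,1)$ there is a Riesz basis of dilations such that
\[
(1-\varepsilon)\|c\|_2\le\Big\|\sum_nc_n\varphi_n\Big\|_2\le(1+\varepsilon)\|c\|_2\qquad(c\in\ell^2)
\]
and in which the expansion of some function of $L^2(0,1)$ diverges almost everywhere.
\end{corollary}

\begin{proof}
Sufficiency is the Menshov--Rademacher theorem. For necessity, apply Theorem~\ref{main} with the exponents $2-1/j$ and intersect the resulting sets. For the last assertion choose a generic $\varphi$ with $\|F_\varphi-1\|_\infty<\varepsilon$.
\end{proof}

Along the powers of $2$ there is no loss. Divergent series of the form $\sum b_k\varphi(2^kx)$ go back to Gaposhkin (see \cite{CF}). Here they occur inside a full system of dilations which is a Riesz basis or is orthonormal.

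\begin{theorem}\label{lacunary}
Let $v$ be positive and nondecreasing. The following statements are equivalent.
\begin{itemize}
\item[$i)$] $v$ is a Weyl multiplier for $\{\varphi(2^kx)\}_{k\ge1}$ for every $\varphi\in\cR$.
\item[$ii)$] $v$ is a Weyl multiplier for $\{\varphi(2^kx)\}_{k\ge1}$ for every $\varphi\in\cO$.
\item[$iii)$] $\liminf_k v(k)/\log^2k>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The Menshov--Rademacher theorem shows that $iii)$ implies $i)$ and $ii)$. If $iii)$ fails, put $w(2^k)=v(k)$ for $k\ge1$, and $w=\infty$ elsewhere. Consider the sets $\{2^k:K/2<k\le K\}$, where $K\to\infty$ along a sequence with $v(K)/\log^2K\to0$. By Example~\ref{powers} they satisfy the hypothesis of Proposition~\ref{baire}. So $i)$ and $ii)$ fail.
\end{proof}

\section{The maximal inequality along the primes}\label{Sprimes}

We now apply Theorem~\ref{transfer} to sequences supported on the primes. The auxiliary random field in the proof is a finite piece of an algebraic $\mathbb Z^d$-action, of the kind studied in \cite{Sch}. Its values are orthonormal, and yet the $d$ neighbors of each site reproduce the trigonometric system in a prescribed order.

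\begin{theorem}\label{primes}
Let $m_1,\dots,m_d$ be distinct integers in any order, let $b_1,\dots,b_d\in\C$, and put
\[
B(t)=\max_{k\le d}\Big|\sum_{j\le k}b_je^{2\pi im_jt}\Big|.
\]
Let $p_1<\dots<p_d$ be primes, and let $c_{p_j}=b_j$ and $c_n=0$ otherwise. For every inner function $\Theta$ there is an inner function $F$ of mean zero such that the generator with $F_\varphi=\Theta F$ satisfies
\[
\|B\|_2\le50\,\|M_\varphi c\|_2 .
\]
There is also such an $F$ for which $\|B\|_1\le50\,\|M_\varphi c\|_{4/3}$.
\end{theorem}

\begin{proof}
We may assume that $b\ne0$. Let $\nu$ be a large prime, so that the $m_j$ are distinct modulo $\nu$. Let $\Omega$ be the group of characters of the additive group of polynomials in $\mathbb F_\nu[T]$ of degree at most $d^2$. Write
\[
I=\{0,\dots,d-1\}^d,\qquad I^+=\{0,\dots,d\}^d,
\]
and let $\mathbf e_j$ be the $j$-th unit vector. For $\alpha\in I^+$ set $\mathbf p^\alpha=\prod p_j^{\alpha_j}$ and $Q_\alpha=\prod_j(T+m_j)^{\alpha_j}$. These polynomials are distinct, so the functions $\omega\mapsto\omega(Q_\alpha)$ are orthogonal on $\Omega$. Consequently
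\begin{equation}\label{flat}
\Psi_\omega(\gamma)=\sum_{\alpha\in I^+}\omega(Q_\alpha)\overline{\gamma(\mathbf p^\alpha)}
\quad\text{satisfies}\quad
\sum_{\omega\in\Omega}|\Psi_\omega(\gamma)|^2=\#\Omega\,(d+1)^d
\end{equation}
for every $\gamma\in\Xi$.

For $\alpha\in I$ and $\omega\in\Omega$, choose $k=k(\alpha,\omega)$ to maximize the modulus of
\[
\sigma_{\alpha,\omega}=\sum_{j\le k}b_j\,\omega(Q_{\alpha+\mathbf e_j})=\omega(TQ_\alpha)\sum_{j\le k}b_j\,\omega(Q_\alpha)^{m_j}.
\]
Since $Q_\alpha\neq0$, the value $\omega(Q_\alpha)$ is uniformly distributed over the $\nu$-th roots of unity. Thus, for each $\alpha$, the distribution of $|\sigma_{\alpha,\omega}|$ is that of $B$ on the points $0,1/\nu,\dots,(\nu-1)/\nu$.

Choose distinct primes $q_\omega$, different from the $p_j$. We use Theorem~\ref{transfer} with the points $g=q_\omega\mathbf p^{-\alpha}$, the cutoffs $N_g=p_{k(\alpha,\omega)}$, and coefficients $\lambda_{\alpha,\omega}$ to be chosen. Then $V=\sum_\omega\gamma(q_\omega)V_\omega$, where
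\[
V_\omega=\sum_{\alpha\in I}\lambda_{\alpha,\omega}\sum_{j\le k(\alpha,\omega)}\overline{b_j\,\gamma(\mathbf p^{\alpha+\mathbf e_j})},
\qquad
\int_\Xi\overline{V_\omega}\,\Psi_\omega\,d\gamma=\sum_{\alpha\in I}\overline{\lambda_{\alpha,\omega}}\,\sigma_{\alpha,\omega}.
\]
Let $Z=\#\Omega\,d^d$ be the number of pairs $(\alpha,\omega)$. Summing over $\omega$, and using the Cauchy--Schwarz inequality, \eqref{flat}, \eqref{khin} and $(d+1)^d\le ed^d$, we obtain
\[
\Big|\sum_{\alpha,\omega}\overline{\lambda_{\alpha,\omega}}\,\sigma_{\alpha,\omega}\Big|
\le\sqrt{eZ}\int_\Xi\Big(\sum_\omega|V_\omega|^2\Big)^{1/2}d\gamma\le\sqrt{2eZ}\,\|V\|_1 .
\]
For $\lambda=\sigma$, the first estimate of Theorem~\ref{transfer} gives
\[
\Big(\frac1Z\sum_{\alpha,\omega}|\sigma_{\alpha,\omega}|^2\Big)^{1/2}\le17\sqrt{2e}\,\|M_\varphi c\|_2 .
\]
For unimodular $\lambda_{\alpha,\omega}$ with the same argument as $\sigma_{\alpha,\omega}$, the second estimate gives
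\[
\frac1Z\sum_{\alpha,\omega}|\sigma_{\alpha,\omega}|\le17\sqrt{2e}\,\|M_\varphi c\|_{4/3}.
\]
As $\nu\to\infty$, the left-hand sides tend to $\|B\|_2$ and $\|B\|_1$. Since $17\sqrt{2e}<50$, a large $\nu$ proves both assertions.
\end{proof}

Karagulyan \cite[Theorem 1.1]{Kar} proved that there is an absolute constant $\eta>0$ with the following property. For every $d\ge2$ there are a permutation $m_1,\dots,m_d$ of $1,\dots,d$ and a unit vector $b\in\C^d$ for which $\|B\|_2\ge\eta\log d$. This yields the exact order of the maximal inequality.

\begin{corollary}\label{exact}
For $N\ge3$,
\[
\sup\big\{\|M_\varphi c\|_2:\ \varphi\in\cO,\ \|c\|_2=1,\ \supp c\subset[1,N]\big\}\asymp\log N .
\]
The same is true if $\varphi$ ranges over the Riesz basis generators with $\|F_\varphi-1\|_\infty\le1/2$. In both cases it is enough to consider sequences supported on the primes.
\end{corollary}

\begin{proof}
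The upper bounds come from \eqref{MR}. For the first lower bound, apply Theorem~\ref{primes} to Karagulyan's example and the $d$ primes up to $N$, and note that $\log d\asymp\log N$. If $\psi\in\cO$ is the resulting generator, one of $\varphi=e_1\pm\psi/2$ satisfies $\|M_\varphi c\|_2\ge\|M_\psi c\|_2/2$. This gives the second lower bound.
\end{proof}

\begin{remark}
A large $L^2$ norm does not by itself force divergence almost everywhere, so Corollary~\ref{exact} does not remove the factor $(\log\log n)^2$ from Theorem~\ref{main}. By the second part of Theorem~\ref{primes}, the factor would be removed by examples with $\|B\|_1\ge\eta\log d$ and $\|b\|_2=1$. Indeed, the corresponding sequences, dilated by $d$, could replace $c^A$ in Proposition~\ref{finite} and in the arguments after it. Finding such examples is a form of Ul'yanov's problem on the rearranged trigonometric system (see \cite{Kar}).
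\end{remark}

\section{A necessary condition and an example}\label{Snecessary}

So far we have chosen $\varphi$ after $c$. In this section we fix $\varphi$ and place the function $D$ of Lemma~\ref{test} inside $c$. We use almost invariant multiplicative boxes, as in the counterexamples to Khinchin's conjecture \cite{Mar,Bou}. The last step of the proof is the amplification argument of Stein and Sawyer \cite{Ste,Saw}.

\begin{theorem}\label{necessary}
Let $\varphi=\sum a_ne_n\in L^2(0,1)$. If
\begin{equation}\label{partial}
\sup_{J\in\N}\ \sup_{t\in\R}\Big|\sum_{m\le J}a_mm^{-it}\Big|=\infty ,
\end{equation}
then there is $c\in\ell^2$ for which the partial sums of \eqref{series} are unbounded almost everywhere.
\end{theorem}

\begin{proof}
Fix $J\ge2$ and $t\in\R$ such that $\Lambda=|\sum_{m\le J}a_mm^{-it}|$ is positive. Let
\[
G=\Big\{J!\prod_{p\le J}p^{\alpha_p}:\ 0\le\alpha_p<K\Big\},\qquad A=\{g/m:\ g\in G,\ m\le J\}\subset\N,
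\]
where $K$ is so large that $\#A\le2\,\#G$. Take $D=\sum d_je_{r_j}$ from Lemma~\ref{test}, with $\mathcal P$ the set of primes up to $J$. We choose $\eta$ so small that the blocks $\{nr_j\}_j$, $n\in A$, follow one another in the order of $n$. Define $c_{nr_j}=n^{it}d_j$ for $n\in A$, and let $c$ vanish elsewhere. Then $\|c\|_2^2=\#A$.

For $g\in G$, the function
\[
h_g(x)=\sum_{\substack{n\in A\\ g/J\le n\le g}}n^{it}\sum_jd_j\varphi(nr_jx)
\]
is a difference of two partial sums of \eqref{series}, so $|h_g|\le2M_\varphi c$. The inner product of $\varphi_{nr_j}$ and $e_{gr_{j'}}$ vanishes unless $nr_j$ divides $gr_{j'}$. By Lemma~\ref{test}$\,i)$, this forces $j=j'$ and $n\mid g$. Therefore
\[
\int_0^1h_g(x)D(gx)\,dx=\sum_{m\le J}(g/m)^{it}a_m ,
\]
which has modulus $\Lambda$. Summing over $g$ and using Lemma~\ref{test}$\,iii)$, we get $\Lambda\,\#G\le6\sqrt{\#G}\,\|M_\varphi c\|_{4/3}$. Hence
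\[
\|M_\varphi c\|_{4/3}\ge\Lambda\|c\|_2/9 .
\]

On a probability space, $\|f\|_{4/3}\le3^{3/4}\sup_{s>0}s\,|\{|f|>s\}|^{1/2}$. So there is $s>0$ such that $E=\{M_\varphi c>s\}$ satisfies $s|E|^{1/2}\ge\Lambda\|c\|_2/27$. Let $H=\lceil1/|E|\rceil$, and regard $E$ as an even $2$-periodic set. By \eqref{mixing} and the inequality $(1-|E|)^H\le1/e$, we can choose integers $l_1<\dots<l_H$ with two properties: the sets $l_i\supp c$ follow one another, and $l_ix\in E$ for some $i$ on a set of measure greater than $1/2$. Let $c'$ be the sum of the corresponding $H$ dilates of $c$. Then
\[
|\{M_\varphi c'>s/2\}|>\frac12,\qquad\|c'\|_2\le\Big(\frac2{|E|}\Big)^{1/2}\|c\|_2\le\frac{27\sqrt2}{\Lambda}\,s .
\]
By \eqref{partial}, $\Lambda$ can be arbitrarily large. After rescaling and dilating $c'$, we obtain \eqref{block} for every $k$, with $w=1$ and $\delta=1/2$. Lemma~\ref{glue} completes the proof.
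\end{proof}

Thus Carleson's theorem for $\{\varphi_n\}_n$ requires the partial sums of $S\varphi$ to be uniformly bounded on the right half-plane, whereas mean convergence only requires $S\varphi$ itself to be bounded. Fej\'er's polynomials show that the two conditions differ.

\begin{example}
Let $n_k=2^{k^3}$ and
\[
\varphi(x)=e_1(x)+\frac18\sum_{k\ge1}\frac1{k^2}\sum_{1\le|j|\le n_k}\frac1j\,e_1\big(2^{2n_k+j}x\big).
\]
The sums $\sum_{1\le|j|\le n}z^j/j$ are bounded by $4$ on $\T$. Hence $\|F_\varphi-1\|_\infty\le\pi^2/12<1$, and $\{\varphi_n\}_n$ is a Riesz basis. On the other hand,
\[
\sum_{m\le2^{2n_k}}a_m=1-\frac1{8k^2}\sum_{j=1}^{n_k}\frac1j\longrightarrow-\infty .
\]
By Theorem~\ref{necessary}, some function in $L^2(0,1)$ has an almost everywhere divergent expansion in this basis.
\end{example}

We do not know a necessary and sufficient condition on $S\varphi$ for Carleson's theorem to hold. Any such condition must lie between Gaposhkin's condition $\sum|a_n|<\infty$ and the uniform boundedness of the partial sums.

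\end{document}
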